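\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\D{\mathbb{D}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\W{\mathcal{W}}
\newcommand{\QHD}{$\mathbb{Q}$HD}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\val}{val}

\title[Singularities in arbitrary degenerations]{Singularities in arbitrary degenerations of the projective plane and of rational surfaces with $K^2\geq 0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Canedo and Urz\'ua classified the normal degenerations of the complex projective plane with only rational singularities. We show that their list accounts for the rational singularities of every projective degeneration of the plane, even a reducible or non-reduced one, and that there is at most one further normal singular point. We then replace the plane by rational surfaces with any $K^2\geq 0$. A collection of rational homology disk smoothings appears in a normal degeneration of such surfaces as soon as the Milnor fibers embed symplectically and disjointly in one of them. For each non-cyclic singularity with such a smoothing, we determine the possible values of $K^2$ from its resolution graph, and we list all cases with $K^2\geq 7$.
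\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

B\u adescu \cite{Bad} proved that a normal degeneration of rational surfaces with $K^2\geq 0$ has either (A) only rational singularities, or (B) exactly one non-rational singularity. For $\P^2$, Manetti \cite{Man} and Hacking--Prokhorov \cite{HP} showed that the degenerations with only quotient singularities are the partial $\Q$-Gorenstein smoothings of the planes $\P(a^2,b^2,c^2)$ with $a^2+b^2+c^2=3abc$. We call them \emph{Manetti surfaces}, and we count $\P^2$ among them. They have at most three singular points, all of them Wahl singularities. Canedo and Urz\'ua \cite[Thm.~1.1]{CU} completed case (A) for $\P^2$: the only other surfaces are six, denoted $W_j$, $W_f$, $W_c$, $W_{c5}$, $W_b$, $W_{b13}$, each with one non-quotient singularity and at most one Wahl singularity. They assumed Wahl's conjecture on \QHD{} singularities, the normal surface singularities having a smoothing with Milnor number $0$. The conjecture has since been proved by Beke--Park--Shin--Stipsicz \cite{BPSS} and Park--Shin \cite{PSh}, so their theorem is unconditional.

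Three hypotheses remain in that theorem: the central fiber is normal, all of its singularities are rational, and the general fiber is $\P^2$. We study the singularities when these are dropped. From now on, a \emph{degeneration} is a flat projective family
$$(W\subset\W)\to(0\in\D)$$
whose fibers $W_t$, $t\neq0$, are nonsingular surfaces. Nothing is assumed about $W$. A \emph{singularity} is a singular germ of a normal surface.

\begin{theorem}\label{plane}
Let $W$ be any degeneration of $\P^2$, and let $\Sigma$ be the collection of germs of $W$ at its normal singular points. Then one of the following holds.
\begin{itemize}
\item[(A)] $\Sigma$ is the collection of singularities of a Manetti surface, or of one of the surfaces $W_j$, $W_f$, $W_c$, $W_{c5}$, $W_b$, $W_{b13}$.
\item[(B)] Exactly one member of $\Sigma$ is not rational, and the others form the collection of singularities of a Manetti surface.
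\end{itemize}
In particular $|\Sigma|\leq4$, and at most one member of $\Sigma$ is not a Wahl singularity.
\end{theorem}

The rational members of $\Sigma$ automatically have Milnor number $0$. We reduce their classification to \cite{CU} by the next theorem, which holds in the whole range considered by B\u adescu. A \emph{filling} of a singularity $P$ in a symplectic $4$-manifold $(S,\omega)$ is a Liouville domain $(M,\lambda)$, with $M\subset S$ and $d\lambda=\omega|_M$, whose boundary is the link of $P$ as a cooriented contact manifold.

\begin{theorem}\label{equiv}
Let $P_1,\ldots,P_l$ be \QHD{} singularities, and let $0\leq k\leq 9$. The following are equivalent.
\begin{itemize}
\item[(1)] Some normal degeneration of rational surfaces with $K^2=k$ has exactly the singularities $P_1,\ldots,P_l$, all smoothed with Milnor number $0$.
\item[(2)] Some degeneration of rational surfaces with $K^2=k$ has $P_1,\ldots,P_l$ as germs at distinct points, all smoothed with Milnor number $0$.
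\item[(3)] Some symplectic rational surface $(S,\omega)$ with $K_S^2=k$ and $K_S\cdot[\omega]<0$ contains disjoint fillings of $P_1,\ldots,P_l$ which are rational homology disks.
\end{itemize}
In (1), the \QHD{} smoothing of each $P_i$ can be prescribed.
\end{theorem}

We next decide which non-cyclic \QHD{} singularities $P$ occur for a given $k$. The graph $\Gamma$ of the minimal resolution of $P$ is one of the stars in Table \ref{tab}. Write $-e_v$ for the self-intersection at a vertex $v$, and call $e_v$ its weight. To \emph{blow down} a vertex of weight $1$ and valency at most $2$ is to delete it, join its neighbors, and lower their weights by $1$.

\begin{definition}\label{marking}
A \emph{marking} of $P$ is a vertex $\sigma\in\Gamma$ together with new weights $k_v\leq e_v$ for $v\neq\sigma$, such that each connected component of $\Gamma-\sigma$ blows down to its vertex adjacent to $\sigma$, with weight $0$. Its \emph{cost} is $\sum_{v\neq\sigma}(e_v-k_v)$, and its \emph{degree} is
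$$9+\val(\sigma)-\sum_{v\neq\sigma}(e_v-k_v).$$
There are finitely many markings. Let $\deg(P)$ be their largest degree.
\end{definition}

\begin{theorem}\label{degree}
Let $P$ be a non-cyclic \QHD{} singularity, and let $0\leq k\leq9$. Then $P$ appears with Milnor number $0$ in a degeneration of rational surfaces with $K^2=k$ if and only if $k\leq\deg(P)$. For $k\geq7$, this happens if and only if one of the numbers attached to $P$ in Table \ref{tab} is at most $10-k$.
\end{theorem}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|l|l}
Type & $e$ & Legs & Numbers\\ \hline
(a) & 4 & $[2^q,p+3]$, $[2^r,q+3]$, $[2^p,r+3]$ & $2+\br{r+2-p}+\br{2-r}$,\\
 & & & $2+\br{q+2-r}+\br{r+2-p-q}$,\\
 & & & and cyclic permutations of $p,q,r$\\ \hline
(b) & 3 & $[p+3]$, $[2^r,q+4]$, $[2^q,3,2^p,r+3]$ & $2+\br{q+3-r}+\br{r+2-p}$,\\
 & & & $2+\br{q+3-r}+\br{1-q}$,\\
 & & & $2+\br{q+3-r}+\br{p+1-q}$,\\
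 & & & $2+\br{p+2-r}+\br{r+1-p-q}$,\\
 & & & $1+\br{4-r}+\br{r-q}$ if $p=2$\\ \hline
(c) & 3 & $[2]$, $[2^r,q+4]$, $[2^q,r+4]$ & $2+\br{3-q}$, \ $1+\br{1-r}+\br{r+3-q}$,\\
 & & & and the same with $q,r$ exchanged\\ \hline
(d) & 2 & $[2]$, $[r+4]$, $[2^q,3,2^r,q+5]$ & $2+\br{2-q}$, \ $2+\br{r+2-q}$,\\
 & & & $2+\br{q+4-r}$\\ \hline
(e) & 2 & $[3]$, $[p+3]$, $[2^q,4,2^p,q+4]$ & $3$ if $(p,q)=(2,3)$\\
(f) & 2 & $[2]$, $[3]$, $[2^q,q+6]$ & $1+\br{2-q}$\\
(g) & 2 & $[p+3]$, $[r+4]$, $[2^q,3,2^r,3,2^p,q+4]$ & $3$ if $(p,q,r)=(0,2,1)$\\
(h) & 2 & $[4]$, $[4]$, $[2^q,3,q+3]$ & none\\
(i) & 2 & $[3]$, $[6]$, $[2^{q+1},q+3]$ & $2+\br{4-q}$\\
(j) & 2 & $[2]$, $[6]$, $[2^{q+1},q+4]$ & $1+\br{4-q}$\\ \hline
$\mathcal A^4$ & 3 & $[3]$, $[3]$, $[3]$, $[2^p,4,p+2]$ & none\\
$\mathcal B^4$ & 3 & $[2]$, $[4]$, $[4]$, $[2^p,3,p+2]$ & none\\
$\mathcal C^4$ & 3 & $[2]$, $[3]$, $[6]$, $[2^{p+1},p+2]$ & $3$ if $p=4$
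\end{tabular}
\medskip
\caption{The non-cyclic \QHD{} graphs \cite{BS}, with $p,q,r\geq0$. The central weight is $e$, legs are read from the center outwards, and $2^a$ is a string of $a$ twos. We put $\br{x}=x$ for $x\geq0$ and $\br{x}=\infty$ for $x<0$.}
\label{tab}
\end{table}

For $k=9$ the table returns the four singularities of \cite{CU}. Finiteness is special to the plane: for instance, type (a) with $p=4$, $r=2$ and any $q$ appears in degenerations of Hirzebruch surfaces. The largest $K^2$ that allows valency $4$ is $7$.

Symplectic methods were brought to this subject by Evans and Smith \cite{ES}, who proved that disjoint Milnor fibers of Wahl singularities in $\P^2$ obey the Markov equation. This gives Theorem \ref{plane} when all members of $\Sigma$ are Wahl singularities. Our proof of Theorem \ref{equiv} rests on the theorem of Li and Ning \cite{LN} that a \emph{connected} symplectic divisor $D$ with $(K+D)\cdot[\omega]<0$ can be made holomorphic. They study certain disconnected divisors in \cite{LN2}. We connect the exceptional divisors by a pseudoholomorphic anticanonical curve, which exists because $K^2\geq0$. The use of anticanonical curves to remove local-to-global obstructions goes back to Manetti. Definition \ref{marking} adapts the markings of Wahl chains introduced by Urz\'ua and Z\'u\~niga \cite{UZ} for degenerations of del Pezzo surfaces. Log terminal degenerations of Hirzebruch surfaces are treated in \cite{Zu}.

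We do not classify the non-rational singularity in case (B), nor the non-normal surfaces $W$ themselves. For $k\leq6$, Theorem \ref{degree} gives a finite test for each $P$ rather than a closed list.

\section{Preliminaries}

A \emph{symplectic divisor} is a finite union of embedded symplectic surfaces meeting positively and $\omega$-orthogonally. A \emph{ruling} is a morphism to a curve with general fiber $\P^1$, and a \emph{cylinder} is a Zariski open set $B\times\mathbb A^1$. For a class $L$ on a surface with canonical class $K$, we put
$$\chi(L)=1+\tfrac12L\cdot(L-K),\qquad p_a(L)=\chi(K+L).$$

\begin{remark}
We use the following known results.
\begin{itemize}
\item[(R1)] A \QHD{} singularity is rational, and it is a Wahl singularity or has a graph in Table \ref{tab} \cite[Cor.~1.2]{BPSS}, \cite{SSW,BS}. It is determined by its graph and, in valency $4$, by the cross ratio on the central curve \cite{Lau}, \cite[Sect.~1]{BPSS}. From the graphs, $\sum_v(e_v-3)=1-\nu$, where $\nu=1$ in valency $4$ and $\nu=0$ otherwise.

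\item[(R2)] A closed symplectic $4$-manifold with $K\cdot[\omega]<0$ is rational or ruled, and so has $b^+=1$ \cite{Liu,OO}.

\item[(R3)] Let $(X,\omega)$ be rational and $J$ any compatible almost complex structure. If $\chi(L)\geq1$ and $(K-L)\cdot[\omega]<0$, then $L$ is the class of an effective, possibly empty, $J$-holomorphic curve. This is Taubes' theorem \cite{Tau} combined with the wall crossing formula \cite{LL}.

\item[(R4)] Let $D\subset(X,\omega)$ be a symplectic divisor with $(K+D)\cdot[\omega]<0$. Assume that $D$ is connected or that $X$ is irrational ruled. Then $(X,\omega,D)$ is deformation equivalent to a K\"ahler pair with $\bar\kappa(X\setminus D)=-\infty$ \cite[Thm.~1.8]{LN}. By the theorem of Fujita, Miyanishi, Sugie and Russell (see \cite{Miy} or \cite[Thm.~1.3]{LN}), the complement of $D$ in this pair contains a cylinder.

\item[(R5)] A fiber of a ruling on a nonsingular surface is a simple normal crossings tree of rational curves, and it blows down to any of its components of multiplicity $1$. A reducible fiber has at least two such components. If it contains a $(-1)$-curve of multiplicity $1$, then it contains a second $(-1)$-curve. The ends of a fiber which is a chain have multiplicity $1$. See \cite{Miy}.
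\end{itemize}
\end{remark}

\begin{lemma}\label{milnor}
Let $P_1,\ldots,P_l$ be normal singular points of a degeneration $W$. For small $t\neq0$, their Milnor fibers are disjoint fillings of the $P_i$ in $W_t$, for a K\"ahler form on $W_t$.
\end{lemma}

\begin{proof}
Embed $\W$ in $\P^N\times\D$ and use the Fubini--Study form. In unitary affine coordinates $z$ centered at $P_i$ it has the potential $\log(1+|z|^2)$. The Milnor fiber $W_t\cap\{|z|\leq\delta\}$, with $0<|t|\ll\delta\ll1$, is a regular sublevel set of this potential, and so it is a Liouville domain. Its contact boundary is the link by Gray stability.
\end{proof}

Given singularities $P_1,\ldots,P_l$, we write $C$ for the disjoint union of the reduced exceptional divisors of their minimal simple normal crossings resolutions, and $n$ for the number of curves in $C$.

\begin{lemma}\label{resolve}
Let $M_1,\ldots,M_l$ be disjoint fillings of $P_1,\ldots,P_l$ in a closed $(S,\omega)$ with $K_S\cdot[\omega]<0$. Let $X$ be obtained by replacing $\bigcup M_i$ with a plumbing neighborhood $N$ of $C$. For small $\epsilon>0$ there is a continuous family of symplectic forms $\omega_\epsilon$ on $X$ for which $C$ is a symplectic divisor. As $\epsilon\to0$, the areas of the curves in $C$ tend to $0$, and $K_X\cdot[\omega_\epsilon]$ tends to $K_S\cdot[\omega]$. In particular, $X$ is rational or ruled.
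\end{lemma}

\begin{proof}
By \cite{GS} and \cite{PSt}, $N$ has a symplectic form $\omega_N$ with convex boundary, such that $C$ is a symplectic divisor and $\partial N$ is contactomorphic to the union $Y$ of the links. Let $\lambda$ and $e^u\lambda$ be the contact forms induced on $Y$ by $\bigcup M_i$ and by $N$. When $\epsilon e^u<1$, we glue $(N,\epsilon\omega_N)$ to the complement of $\bigcup M_i$ through the region $\{\epsilon e^u\leq s\leq1\}$ of $(Y\times\R_{>0},d(s\lambda))$. This defines $\omega_\epsilon$.

By cutting off $s\lambda$ in a collar just outside $\bigcup M_i$, we obtain a closed form $\omega'$, cohomologous to $\omega$ and compactly supported in $S\setminus\bigcup M_i$. It defines a class $w$ on $X$ which is orthogonal to the curves in $C$ and satisfies $K_X\cdot w=K_S\cdot[\omega]$. The class $[\omega_\epsilon]-w$ comes from $H^2(N,\partial N;\R)$, so it is a real combination of the curves in $C$. Its products with these curves are their areas, which are proportional to $\epsilon$. As $C$ is negative definite, $[\omega_\epsilon]\to w$. The last claim follows from (R2).
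\end{proof}

\section{Normal models}

In this section $P_1,\ldots,P_l$ are \QHD{} singularities, $l\geq1$, and $k\geq0$. Let $Z_0$ be the sum of $C$ and of the central curves of valency $4$, so that $C\leq Z_0\leq2C$.

\begin{definition}
A \emph{model of degree $k$} is a nonsingular projective rational surface $X$ with $\rho(X)=n+10-k$, together with a simple normal crossings divisor $C$ of rational curves having the weighted graphs of $P_1,\ldots,P_l$, such that $X\setminus C$ contains a cylinder.
\end{definition}

\begin{lemma}\label{chi}
If $C$ lies in a complex or symplectic rational surface $X$ with $b_2(X)=n+10-k$, then $\chi(-K_X-Z_0)=k+1$.
\end{lemma}

\begin{proof}
We have $K_X^2=k-n$ and
$$\chi(-K_X-Z_0)=1+K_X^2+K_X\cdot Z_0+\tfrac12Z_0\cdot(K_X+Z_0).$$
Let $Z_i$ be the part of $Z_0$ over $P_i$, with $n_i$ curves. A central curve of valency $4$ has weight $3$, so (R1) gives $K_X\cdot Z_i=n_i+1$ in all cases. Also $\frac12Z_i\cdot(K_X+Z_i)=-1$ in all cases. Hence $P_i$ contributes $n_i$ to the last two terms.
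\end{proof}

\begin{proposition}\label{smooth}
If $(X,C)$ is a model of degree $k$, then there is $Z\in|-K_X|$ with $Z\geq C$. Moreover, statement (1) of Theorem \ref{equiv} holds, with any prescribed \QHD{} smoothings of the $P_i$.
\end{proposition}

\begin{proof}
Since $X\setminus C$ contains a cylinder, $h^0(2K_X+Z_0)\leq h^0(2K_X+2C)=0$. Riemann--Roch and Lemma \ref{chi} give $h^0(-K_X-Z_0)\geq k+1>0$.

We next adjust the cross ratios. The projection of the cylinder extends to a ruling on a blow-up $\hat X\to X$ centered outside the cylinder. The complement of the cylinder in $\hat X$ consists of one section and of curves in fibers. Let $T$ be the union of this section and finitely many fibers, containing that complement and all reducible fibers. The pair $(\hat X,T)$ is built from a section and some fibers of a Hirzebruch surface, by blowing up nodes or nonsingular points of the successive reduced total transforms.

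We may choose those fibers and nonsingular points anew without changing the weighted graph of $T$. A vertical curve carries at most two nodes when it is created, and each further node on it comes from one of these choices. So the nodes on every curve of $T$ can be put in any distinct positions. We do this, and then contract the curves corresponding to the exceptional curves of $\hat X\to X$. The result is a model of degree $k$, again called $(X,C)$, with the cross ratios of the $P_i$. By (R1) and \cite{Art}, $C$ contracts to give a normal projective surface $W$ whose singularities are $P_1,\ldots,P_l$.

A nonzero section of $-K_W$ gives an inclusion
$$H^2(W,T_W)^\vee=\operatorname{Hom}(T_W,\omega_W)\subset\operatorname{Hom}(T_W,\O_W).$$
The last space consists of the $1$-forms on the nonsingular locus of $W$. They extend to $X$ because the singularities are rational \cite{KS}, and so they vanish. Therefore any \QHD{} smoothings of the $P_i$ are induced by a smoothing of $W$ \cite[Prop.~6.4]{Wa}. This smoothing is projective since $h^2(\O_W)=0$.

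The $P_i$ are not Gorenstein, so $-K_W$ is equivalent to a nonzero effective divisor, and $h^0(2K_W)=0$. Also $h^1(\O_W)=0$. A nonzero bicanonical form on $W_t$ would specialize to one on the nonsingular locus of $W$. Hence $W_t$ is rational by Castelnuovo's criterion. Finally, the Milnor numbers vanish, so $\chi_{top}(W_t)=\chi_{top}(X)-n=12-k$ and $K_{W_t}^2=k$.
\end{proof}

\begin{proposition}\label{model}
If statement (3) of Theorem \ref{equiv} holds, then there is a model of degree $k$.
\end{proposition}

\begin{proof}
Take $(X,\omega_\epsilon,C)$ from Lemma \ref{resolve}. The links are rational homology spheres and the fillings are rational homology disks. Thus $b_1(X)=0$ and $b_2(X)=n+10-k$, and $X$ is rational. Fix $\epsilon$ so small that $(2K_X+Z_0)\cdot[\omega_\epsilon]<0$, and choose a compatible $J$ making $C$ holomorphic. By Lemma \ref{chi} and (R3), the class $-K_X-Z_0$ is effective. So $-K_X$ is represented by an effective $J$-holomorphic curve $Z\geq C$.

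We claim that
\begin{equation}\label{genus}
p_a(Z')\leq0\quad\text{whenever }0<Z'<Z.
\end{equation}
Otherwise (R3) applies to $K_X+Z'$, because $-Z'$ has negative area. But $K_X+Z'=-(Z-Z')$ also has negative area, and cannot be effective.

If $Z'$ is a connected component of $Z$, taken with its multiplicities, then $Z'\cdot(K_X+Z')=0$ and $p_a(Z')=1$. Hence $Z$ is connected.

We now choose a connected reduced curve $D$ with $C\leq D<Z$. If $Z$ is not reduced, take $D=Z_{\rm red}$. Suppose that $Z$ is reduced. Then $Z\neq C$, because $p_a(Z)=1$. By \eqref{genus} and the adjunction inequality, each component $A$ of $Z$ has $p_a(A)=0$, and so $A\cdot(Z-A)=2$. Thus the graph with $A\cdot A'$ edges between distinct components $A,A'$ is a cycle. We obtain $D$ by removing one component which is not in $C$.

If $D_1,\ldots,D_m$ are the components of $D$, then
$$0\geq p_a(D)=\sum_ip_a(D_i)+\Big(\sum_{i<j}D_i\cdot D_j-(m-1)\Big).$$
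By the adjunction inequality, positivity of intersections \cite{McD} and connectedness, each $p_a(D_i)$ and the term in parentheses are nonnegative. So they vanish, and $D$ is a tree of embedded spheres with positive transverse double points. A small isotopy makes the intersections orthogonal \cite[Lem.~2.3]{Go}. Since $K_X+D=-(Z-D)$ has negative area, (R4) gives a K\"ahler surface containing $D$ as a complex curve, with a cylinder in its complement. This surface is rational because $b_1=0$. Together with $C\subset D$, it is a model of degree $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Clearly (1) implies (2). On a rational surface with $K^2\geq0$, the class $-K$ is effective and nonzero, so $K$ has negative degree for every K\"ahler class. Hence (2) implies (3) by Lemma \ref{milnor}. Propositions \ref{model} and \ref{smooth} show that (3) implies (1).
\end{proof}

\begin{remark}
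The $P_i$ must be assumed to be \QHD{} singularities in (3). The example in \cite[Sect.~5]{CU} gives a rational homology disk filling in $\P^2$ of a rational singularity with no \QHD{} smoothing.
\end{remark}

\section{Degenerations of the plane}

\begin{proof}[Proof of Theorem \ref{plane}]
By Lemma \ref{milnor}, the Milnor fibers $M_i$ of the members of $\Sigma$ are disjoint fillings in $\P^2$. The K\"ahler form is exact on $M_i$, so $H_2(M_i;\R)\to H_2(\P^2;\R)$ is zero. Hence the intersection form of $M_i$ is zero. For a rational singularity this form is also nondegenerate, since the link is a rational homology sphere, and so the Milnor number is $0$. By Theorem \ref{equiv} with $k=9$, the rational members of $\Sigma$ are exactly the singularities of some normal degeneration $W'$ of $\P^2$. By \cite[Thm.~1.1]{CU} and \cite{BPSS}, $W'$ is a Manetti surface or one of the six surfaces. This gives (A) when all members of $\Sigma$ are rational.

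Suppose that some $P\in\Sigma$ is not rational. It is enough to prove that all other members are cyclic quotient singularities, since then $W'$ is a Manetti surface. Apply Lemma \ref{resolve} to all of $\Sigma$. By additivity, $X$ has signature $1-n$. As $b^+(X)=1$, we get $b_2(X)=n+1$.

By Artin's criterion \cite{Art}, there is an effective cycle $Z'$ over $P$ with $p_a(Z')\geq1$. If $X$ were rational, $K_X+Z'$ would be effective by (R3), although its area is negative for small $\epsilon$. So $X$ is irrational ruled. For small $\epsilon$ we have $(K_X+C)\cdot[\omega_\epsilon]<0$. By (R4), we may then assume that $X$ is a complex surface with a ruling over a curve of positive genus, that $C$ is a complex curve, and that $X\setminus C$ contains a cylinder.

The affine lines of the cylinder lie in fibers, so $C\cdot F\leq1$ for a fiber $F$. A connected negative definite configuration inside a fiber contracts to a rational singularity. Therefore $C$ has exactly one horizontal curve, a section $\sigma$, and it lies over $P$.

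Let $r_1,\ldots,r_s$ be the numbers of components of the reducible fibers. Then $n+1=b_2(X)=2+\sum(r_i-1)$, so $C$ has $\sum(r_i-1)$ vertical curves. No fiber is contained in $C$. Hence each reducible fiber has exactly one component $E$ outside $C$. A $(-1)$-curve in a fiber meets at most two other components of the fiber, and only one if it meets $\sigma$. By minimality of the resolution, it is not in $C$. So $E$ is the only $(-1)$-curve in its fiber.

Such a fiber is built from the component meeting $\sigma$ by blowing up, at each step after the first, a point of the latest exceptional curve. By induction, the part of the fiber that the latest curve separates from $\sigma$ is empty, or a chain attached to that curve at one end. Thus every connected component of $C$ not containing $\sigma$ is a chain of rational curves, as required.
\end{proof}

\section{Markings}

Let $P$ be a non-cyclic \QHD{} singularity. We prove the first assertion of Theorem \ref{degree}. The main step is to find a good ruling on the model itself, with no further blow-ups.

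\begin{lemma}\label{ruling}
Every model $(X,C)$ of $P$ of degree $k\geq0$ has a ruling with $C\cdot F\leq1$.
\end{lemma}

\begin{proof}
Take $Z\in|-K_X|$ with $Z\geq C$, and any ruling. Then $C\cdot F\leq Z\cdot F=2$. Suppose that $C\cdot F=2$, and let $H$ be the horizontal part of $C$. Its components have multiplicity $1$ in $Z$.

A curve $A\subset C$ of multiplicity $1$ in $Z$ satisfies $A\cdot(Z-A)=2$. So the central curve has multiplicity at least $2$. Moving outwards along a leg, the first curve of multiplicity $1$ meets nothing in $Z$ but its inner neighbor, and so it is the end of the leg. Hence $H$ consists of ends of legs. It is a pair of disjoint sections or a nonsingular rational bisection, and $T=C-H$ is connected and lies in one fiber $F_0$.

Every reducible fiber contains a $(-1)$-curve $E$ with $E\cdot H\leq1$. Indeed, if $E\cdot H=2$, then $E$ has multiplicity $1$, and the second $(-1)$-curve given by (R5) is disjoint from $H$. We contract such curves one at a time until we reach a Hirzebruch surface, treating $F_0$ last. The curve $H$ stays nonsingular, and each step raises $H^2$ by at most $1$. On a Hirzebruch surface, two disjoint sections have opposite squares, and a nonsingular rational bisection has square $4$. So on some intermediate surface $X_1$, a component $A$ of $H$ has square $0$. The pencil $|A|$ induces a new ruling on $X$. Its fiber $F'$ satisfies $C\cdot F'=A\cdot T_1$, where $T_1$ is the image of $T$ in $X_1$.

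If $H$ is a pair of sections, then $A\cdot T_1\leq A\cdot F_0=1$, and we are done. Suppose that $H$ is a bisection and that $A\cdot T_1=2$. If two components of $T_1$ meet $A$, they are sections of the new ruling, and the previous case applies to it. Otherwise one component $B$ of $T_1$ has $A\cdot B=2$. This does not happen on $X$, so some curve in $F_0$ has been contracted, and all other fibers of $X_1$ are irreducible. Now $B$ has multiplicity $1$ in $F_0$, and the rest of $F_0$ is disjoint from $A$ and can be contracted. This gives $A^2=4$ on $X_1$, a contradiction.
\end{proof}

Call a weighted tree a \emph{fiber with root $o$} if it blows down to the vertex $o$ with weight $0$.

\begin{lemma}\label{prune}
Let $T$ be a fiber with root $o$, and let $u\neq o$ be an end of $T$. Then $T-u$ becomes a fiber with root $o$ after one suitable weight is lowered by $1$.
\end{lemma}

\begin{proof}
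We use induction on the number of vertices. Let $x$ be the first vertex that is blown down. If $x=u$, lower the weight of its neighbor. Otherwise let $T'$ be the result of blowing down $x$. Then $u$ is an end of $T'$, and $T'-u$ becomes a fiber with root $o$ after lowering the weight of some vertex $y$. Lower the weight of $y$ in $T-u$. Blowing down $x$ then produces this same fiber.
\end{proof}

\begin{proposition}\label{criterion}
For $k\geq0$, the singularity $P$ has a model of degree $k$ if and only if $k\leq\deg(P)$.
\end{proposition}

\begin{proof}
Take a marking of degree $k'\geq k$. On $\F_{e_\sigma}$, consider the negative section and $\val(\sigma)$ fibers. Blow up away from the section so that these fibers become the components of $\Gamma-\sigma$ with the weights $k_v$. Then blow up $e_v-k_v$ general points on each curve $v$, and $k'-k$ general points of the surface. We obtain $C\subset X$ with graph $\Gamma$, a cylinder in $X\setminus C$, and
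$$\rho(X)=2+(n-1-\val(\sigma))+\sum_{v\neq\sigma}(e_v-k_v)+k'-k=n+10-k.$$

Conversely, take a model of degree $k$ and the ruling of Lemma \ref{ruling}. Suppose first that $C\cdot F=1$, and let $\sigma\subset C$ be the section. The components of $C-\sigma$ lie in $\val(\sigma)$ distinct fibers, and each contains the curve of its fiber that meets $\sigma$. Let $m$ be the number of curves in these fibers which are not in $C$. Removing them one at a time by Lemma \ref{prune}, we get a marking of cost at most $m$. Since
$$n+10-k=\rho(X)\geq2+(n-1+m-\val(\sigma)),$$
its degree is at least $k$.

Suppose now that $C$ lies in a fiber, which has $m$ other components. Then $\rho(X)\geq n+m+1$. By (R5), for any end of a reducible fiber there is a root different from it. So Lemma \ref{prune} turns $\Gamma$ into a fiber by lowering weights by a total of $m'\leq m$. Build this fiber from a fiber of $\P^1\times\P^1$, and blow up $m'$ points on it to restore the weights. We get a model of Picard number $n+m'+1\leq\rho(X)$, on which the second ruling has $C\cdot F=1$. The previous case applies.
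\end{proof}

By Propositions \ref{smooth} and \ref{model}, the statements of Theorem \ref{equiv} are equivalent to the existence of a model of degree $k$. So Proposition \ref{criterion} proves the first assertion of Theorem \ref{degree}.

\section{Classification for $K^2\geq7$}

\begin{lemma}\label{end}
In a marking of degree at least $7$, the vertex $\sigma$ is the end of a leg, and $e_\sigma\geq6$.
\end{lemma}

\begin{proof}
Let $f$ be the number of blow-ups at nonsingular points of reduced fibers that are used to build the components of $\Gamma-\sigma$. Such a blow-up adds $2$ to the total weight, and a blow-up at a node adds $3$. So $\sum k_v=3(n-1-\val(\sigma))-f$, and by (R1) the degree is
$$5+\nu+e_\sigma-2\val(\sigma)-f.$$
If $\val(\sigma)\geq2$, then $e_\sigma\leq4$ by Table \ref{tab}, and the degree is at most $6$. So $\val(\sigma)=1$. After the first blow-up, the section and the fiber form a chain. Each further blow-up at a nonsingular point adds at most one end, and $\Gamma$ has $3+\nu$ ends. Hence $f\geq2+\nu$, and the degree is at most $e_\sigma+1$.
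\end{proof}

It remains to find the markings of cost at most $3$ with $\sigma$ as in Lemma \ref{end}, the degree being $10$ minus the cost. A \emph{zero chain} is a fiber which is a chain of length at least $2$. Its entries are positive, and no proper subchain is a zero chain. If $y$ and all entries of $I$ are at least $2$, then $[I,1,y]$ is a zero chain exactly when $I=2^{y-1}$.

\begin{lemma}\label{zero}
Suppose that the entries of a zero chain other than the last are at most $3$, and that at most one of them equals $3$. Then, for some $a,b\geq0$, the chain is one of
$$[1,2^a,1],\quad[2^a,1,a+1],\quad[2^a,3,1,2,a+2],\quad[1,2^a,3,2^b,1,b+2],\quad[2,1,3,2^a,1].$$
\end{lemma}

\begin{proof}
Consider the leftmost $1$. By (R5) it is not the last entry. Suppose first that it is not the first entry either. If it is next to last, we have the second chain. Otherwise it lies in $[3,1,2]$ or $[2,1,3]$, because $[1,1]$ and $[2,1,2]$ are zero chains. In the case $[3,1,2]$, the next entry must be the last, because $[3,1,2,2]$ and $[1,2,1]$ are zero chains. This gives the third chain. In the case $[2,1,3]$, nothing precedes it, because $[2,2,1,3]$ is a zero chain. Blowing down from the left then gives the fifth chain.

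If the first entry is $1$, we blow down from the left. Either we reach the last entry and have the first chain, or we reach the $3$ and are left with a chain of the second kind. The latter gives the fourth chain.
\end{proof}

For a chain $[c]$, let $z[c]$ be the least total amount by which its entries must be lowered to get a zero chain, or $\infty$ if this is impossible. For $y\geq2$, Lemma \ref{zero} gives
\begin{gather*}
z[1,2^x,y]=y-1,\qquad z[2^x,1,y]=\br{y-x-1},\qquad z[2^{x+1},y]=\min\{y,\,1+\br{y-x-1}\},\\
z[2^u,3,2^v,1,y]=1+\min\{\br{y-u-v-2},\br{y-v-2}\}.
\end{gather*}
It also shows that $z[2^u,3,2^v,y]$ is the least of
\begin{equation}\label{five}
y+1,\quad 2+\br{y-u-v-1},\quad 2+\br{y-v-1},\quad 1+\br{y-u-2}\ \text{ if }v=2,\quad y\ \text{ if }u=2.
\end{equation}
In particular,
\begin{equation}\label{two}
z[2^u,3,2^v,y]\geq2\quad\text{unless }v=2\text{ and }y=u+2.
\end{equation}
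Blowing down from the left gives $z[1,2^x,c,\ldots]=z[c-1,\ldots]$ when $c\geq3$ is not the last entry.

Suppose that $\Gamma$ has valency $3$. Let $I$ be the rest of the leg of $\sigma$, read towards the center. When $\Gamma-\sigma$ is blown down, one of the other two legs, say $L$, disappears while the central vertex is still present. These blow-downs can be done first, and they lower the central weight by some $j\geq1$. What remains is a zero chain through the third leg $L'$. Conversely, two such zero chains define a marking by (R5). So the least cost of a marking at $\sigma$ is
\begin{equation}\label{cost}
\min\big\{z[j,L]+z[I,e-j,L']\big\},
\end{equation}
taken over the two choices of $L$ and over $1\leq j\leq e-1$. The first term is always at least $1$. If $L$ has one vertex, it is enough to take $j=1$.

\begin{proof}[End of the proof of Theorem \ref{degree}]
We evaluate \eqref{cost} for $e_\sigma\geq6$, and discard the terms which are always at least $4$.

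\smallskip
\textbf{Type (a):} By cyclic symmetry we take $e_\sigma=p+3$, so $p\geq3$ and $I=2^q$. For $j=1$ both terms are at least $2$, the second by \eqref{two}. For $j=3$ the first term is at least $2$ by \eqref{two}. The second is finite only if $q=0$ or $L'=[q+3]$, and then it is at least $2$. For $j=2$ we get
$$z[2^{p+1},r+3]+z[2^{q+r+1},q+3]\quad\text{and}\quad z[2^{r+1},q+3]+z[2^{p+q+1},r+3].$$
These give the two numbers in the table.

\smallskip
\textbf{Type (b):} Call the legs $L_1,L_2,L_3$, in the order of the table.

Let $\sigma\in L_1$. The sums are $z[1,L_2]+z[2,L_3]\geq4$ and
$$z[2,L_2]+z[1,L_3]=z[2^{r+1},q+4]+z[2^{p+1},r+3].$$
The latter gives the first number.

Let $\sigma\in L_3$, so $r\geq3$. For $L=L_1$ the cost is at least $4$ by \eqref{two}. For $L=L_2$ and $j=1$ it is at least $(q+3)+1$. For $L=L_2$ and $j=2$ it is $z[2^{r+1},q+4]+z[2^p,3,2^q,1,p+3]$, which gives the second and third numbers.

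Let $\sigma\in L_2$, so $q\geq2$. For $L=L_1$ the cost is at least $4$ by \eqref{two}. For $L=L_3$ and $j=1$ it is
$$z[2^{p+1},r+3]+z[2^{r+1},p+3]\geq(r+3-p)+(p+3-r)=6.$$
For $L=L_3$ and $j=2$ it is $z[2^{q+1},3,2^p,r+3]+\br{p+2-r}$. The second and fourth terms of \eqref{five} give the last two numbers. The first and third give a cost of at least $6$, and the fifth does not apply.

\smallskip
\textbf{Type (c):} By symmetry we take $e_\sigma=q+4$. For $L=[2]$ the cost is $1+z[2^{q+r+1},r+4]$, which gives the first number. For the other choice of $L$, it is at least $4$ if $j=1$. If $j=2$ it is $z[2^{q+1},r+4]+\br{1-r}$, which gives the second number.

\smallskip
\textbf{Types (d)--(j), with $\sigma$ one of the first two legs:} Here $j=1$, and $e_\sigma\geq6$ excludes (f) and (h). The cost is $a-1+z[1,L_3]$, where $[a]$ is the other one of the first two legs and $L_3$ is the last leg. For (d) it is $1+z[2^{r+1},q+5]$, which gives the third number. For (e) and (g) it is at least $4$ by \eqref{two}. For (i) and (j) it equals $q+4$.

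\smallskip
\textbf{Types (d)--(j), with $\sigma$ in the last leg:} The cost is $a-1+z[I,1,b]$, where $[a],[b]$ are the first two legs in either order. For (d), (f), (i) and (j), the formulas above with $a<b$ give the remaining numbers in the table. The order $a>b$ gives a cost of at least $4$, except in (f), where it gives $2+\br{1-q}\geq1+\br{2-q}$.

For (e), (g) and (h) we have $a\geq3$, and $z[I,1,b]\geq1$ because $I$ has an entry larger than $2$. So we need $a=3$, which excludes (h), and exactly one entry is lowered by $1$. We have $I=[2^p,4,2^q]$ and $b=p+3$ in (e). In (g) we have $p=0$, $I=[3,2^r,3,2^q]$ and $b=r+4$. An entry larger than $2$ survives in $I$, so the lowering must create a $1$ in $I$. This $1$ is not in the string $2^q$, and it is at an end of its own string, since otherwise there is a proper zero subchain. We blow down that string.

In (e) we get $[3,2^q,1,b]$ or $[4-p,2^q,1,b]$. We have a zero chain only in the second case, exactly when $p=2$ and $q=3$. In (g) we get $[3-r,2,2^q,1,b]$ or $[2,3-r,2^q,1,b]$, which is a zero chain exactly when $r=1$ and $q=2$. The cost is $3$ in both cases.

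\smallskip
\textbf{Valency $4$:} If $\sigma$ is a leg with one vertex, then the type is $\mathcal C^4$ and $e_\sigma=6$. The other three legs are all blown down, at a cost of at least $1+2+1$. So $\sigma$ is the end of the last leg, and two of the first three legs disappear while the central vertex is present. This costs at least $3$, with equality only for the legs $[2]$ and $[3]$ of $\mathcal C^4$. What remains is $[2^{p+1},1,6]$, which is a zero chain exactly when $p=4$.
\end{proof}

\end{document}
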